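\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
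\newcommand{\Aug}{\mathcal{A}ug}
\newcommand{\Simp}{Sh^{s,0}_{\Lambda_L}(X)}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lk}{lk}

\title[The augmentation--sheaf correspondence for links]{The augmentation--sheaf correspondence for links:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for a framed oriented link and any field, augmentations of the framed cord algebra up to dilation are in bijection with simple sheaves along the conormal bundle up to local systems. This corrects a theorem of Gao, which asserts such a bijection after certain sporadic sheaves have been discarded. The sporadic sheaves are needed, and the original statement fails for the Hopf link. We determine exactly which augmentations correspond to the remaining sheaves.
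\end{abstract}

\maketitle

\section{Introduction}

A Legendrian submanifold carries two kinds of rank one objects: augmentations of its contact dga, and simple sheaves micro-supported on it. Shende, Treumann and Zaslow \cite{STZ} predicted that the two agree for Legendrian links in $\bbR^3$, and this was proved in \cite{NRSSZ}.

We consider the conormal tori of a framed oriented link $L$ in $\bbR^3$ or $S^3$. Their dga computes knot contact homology, and its augmentations are those of the framed cord algebra \cite{Ng,EENS}. Fix a field $k$. Write $\Aug$ for the set of augmentations up to dilation, and $\tM$ for the set of simple sheaves along the conormal tori up to local systems. For knots, Gao matched the two sides in \cite{Gao1}. For links, he singled out in \cite{Gao3} the subset $\cM\subset\tM$ of classes that split into a sheaf in degree $0$ and a local system on a sublink in degree $1$, and called the other classes sporadic. He defined a map $\cM\to\Aug$, and his main theorem \cite[Theorem 1.1]{Gao3} states that $\Aug\cong\cM$.

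That statement is false as printed. For the Hopf link over $\bbF_2$, the set $\Aug$ has three elements and $\cM$ has one; Section \ref{sec:example} checks this directly from the definitions. We prove the corrected statement, in which no sheaf is discarded.

\begin{thm}\label{main}
For every framed oriented link in $\bbR^3$ or $S^3$ and every field $k$, Gao's map $\cM\to\Aug$ is well defined and extends to a bijection
$$\tM\cong\Aug.$$
\end{thm}

The second theorem says what remains true of the original statement.

\begin{thm}\label{second}
The injection $\cM\to\Aug$ has the following properties.
\begin{enumerate}
\item An augmentation $\ep$ is in the image if and only if, whenever $\ep$ is nonzero on a cord ending on a component $K_s$, the linear system \eqref{system} has a solution with $\phi_s\neq0$. This holds if $L$ is a knot. It also holds if every component is the start of a cord on which $\ep$ is nonzero, and hence for the generic augmentations of \cite{Gao3}.
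\item If two components of $L$ have linking number nonzero in $k$, the map is not surjective.
\item If $k$ is finite, then $\Aug$ is finite, so in case (2) there is no bijection $\Aug\cong\cM$ at all. If $k$ is infinite, then $\Aug\cong\cM$ as abstract sets, both having the cardinality of $k$.
\end{enumerate}
\end{thm}

\begin{rmk}
It is concluded in \cite{Gao3} that a link can have more sheaves than augmentations. This conclusion is the input to \cite[Corollary 1.8]{GL}, and it is quoted in the introduction of \cite{Liu}. By Theorem \ref{main} it does not hold. The main theorem of \cite{GL} does not depend on it.
\end{rmk}

The proof of Theorem \ref{main} compares both sides with representations $\rho$ of the link group that come with a factorization $\id-\rho(m_s)=v_sf_s$ into a vector and a covector, for the meridian $m_s$ of each component. There are two steps.
\begin{enumerate}
\item We cut the ambient space along the ribbon between the link and its framing. Up to local systems, this turns any simple sheaf into a two-term complex. Its differential is $f_s$, and its second term is glued by $v_s$.
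\item Given an augmentation, we impose the cord relations at the starting end of a cord and leave the other end free. The solutions of this linear system form a representation that induces the augmentation. Every other representation inducing it maps to this one, which gives uniqueness together with existence.
\end{enumerate}
Both $f_s$ and $v_s$ may vanish, so degenerate and non-generic augmentations need no separate treatment. The braid presentations, Markov moves, stable sheaves, duality and extension classes of \cite{Gao3} do not appear. Beyond the usual operations on sheaves, we quote only the two textbook facts (S1) and (S2) of Section \ref{sec:sheaves}.

Several ideas come from earlier work. Augmentations were related to representations of the knot group by Ng and Cornwell, see \cite{Cor}, and to representations of the link group by Gao \cite{Gao2}. His augmentation representation is the part of ours generated by the $v_s$. Our formula for the augmentation of a sheaf extends the one in \cite{Gao3}, and our truncation step follows the argument of \cite[Lemma 3.19]{Gao3}. Cords with a free end occur in \cite{ENS}.

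The pair $(f_s,v_s)$ is the classical quiver description of a perverse sheaf \cite{GGM,MV,Bei}, which Gelfand, MacPherson and Vilonen \cite{GMV} used to study perverse sheaves on a disk modulo local systems. The two-term complex is a version of the Cousin complex of a cut, as in \cite{KaS}. The closest work on this side is that of Berest, Eshmatov and Yeung \cite{BEY}. Starting from a braid, they identify perverse sheaves singular along $L$ with modules over a category that extends the cord algebra. We use none of the results in these two paragraphs.

Section \ref{sec:aug} treats augmentations and representations, and Section \ref{sec:sheaves} carries out step (1). Section \ref{sec:corr} carries out step (2), proves both theorems, and ends with the Hopf link.

\begin{notation}
The following is fixed throughout.
\begin{itemize}
\item $X$ is $\bbR^3$ or $S^3$, and $L=K_1\sqcup\dots\sqcup K_r$ is an oriented link with framing $L'=\ell_1\sqcup\dots\sqcup\ell_r$. The indices $s,t,a$ run from $1$ to $r$.
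\item $U=X\setminus L$, with inclusions $j:U\to X$ and $i:L\to X$.
\item $\pi=\pi_1(U,x_0)$. Paths are concatenated from left to right. The monodromy $\rho(g)$ of a local system transports from the end of $g$ to its start, so that $\rho(gh)=\rho(g)\rho(h)$.
\end{itemize}
\end{notation}

\section{Augmentations}\label{sec:aug}

\subsection{Cords and the augmentation moduli}

Mark a point $\ast_s$ on each $\ell_s$. A framed cord from $K_s$ to $K_t$ is a path in $U$ from $\ell_s\setminus\ast_s$ to $\ell_t\setminus\ast_t$. Choose a path from $x_0$ to each arc $\ell_s\setminus\ast_s$. These paths determine a meridian and a longitude $m_s,\ell_s\in\pi$. Since the arcs are contractible, they also identify the homotopy classes of cords from $K_s$ to $K_t$ with $\pi$.

The framed cord algebra is generated by these classes and by invertible elements $\lambda_s,\mu_s$, subject to normalization, meridian, longitude and skein relations \cite[Definition 2.1]{Gao3}. An augmentation is a unital ring homomorphism from it to $k$. Written out, this is the following.

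\begin{defn}
An \emph{augmentation} $\ep$ consists of scalars $\lambda_s,\mu_s\in k^*$ and functions $\ep_{st}:\pi\to k$ such that, for all $g,h\in\pi$,
\begin{gather}
\ep_{ss}(1)=1-\mu_s,\label{norm}\\
\ep_{st}(m_sg)=\mu_s\ep_{st}(g),\qquad \ep_{st}(gm_t)=\ep_{st}(g)\mu_t,\label{mer}\\
\ep_{st}(\ell_sg)=\lambda_s\ep_{st}(g),\qquad \ep_{st}(g\ell_t)=\ep_{st}(g)\lambda_t,\label{long}\\
\ep_{st}(gh)-\ep_{st}(gm_ah)=\ep_{sa}(g)\,\ep_{at}(h).\label{skein}
\end{gather}
The \emph{dilation} by $d\in(k^*)^r$ multiplies $\ep_{st}$ by $d_s/d_t$ and fixes $\lambda_s,\mu_s$. The set of orbits is $\Aug$.
\end{defn}

The relations \eqref{mer} follow from \eqref{norm} and \eqref{skein}: take $(g,a)=(1,s)$ or $(h,a)=(1,t)$.

\subsection{Framed representations}

\begin{defn}
A \emph{framed representation} $D$ is a representation $\rho:\pi\to GL(V)$ together with vectors $v_s\in V$, linear forms $f_s:V\to k$ and scalars $\lambda_s\in k^*$ such that
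\begin{equation}\label{framed}
\id-\rho(m_s)=v_sf_s,\qquad f_s\rho(\ell_s)=\lambda_sf_s,\qquad \rho(\ell_s)v_s=\lambda_sv_s.
\end{equation}
Morphisms $D\to D'$ are defined when $\lambda_s=\lambda'_s$ for all $s$. A \emph{morphism} is an equivariant map $\theta:V\to V'$ together with $d\in(k^*)^r$ such that $f'_s\theta=d_sf_s$ and $\theta v_s=d_sv'_s$.
\end{defn}

\begin{lem}\label{coeff}
For a framed representation $D$, the scalars $\lambda_s$ and
\begin{equation}\label{matrixcoeff}
\mu_s=1-f_s(v_s),\qquad \ep_{st}(g)=f_s(\rho(g)v_t)
\end{equation}
form an augmentation $\ep_D$. If there is a morphism $D\to D'$, then $\ep_{D'}$ is a dilation of $\ep_D$. Every dilation of $\ep_D$ comes from a framed representation isomorphic to $D$.
\end{lem}

\begin{proof}
If $v_s=0$ then $\mu_s=1$. Otherwise $\rho(m_s)v_s=\mu_sv_s$ shows that $\mu_s\ne0$. Relation \eqref{norm} holds by definition. The first identity in \eqref{framed} gives \eqref{skein}, and the other two give \eqref{long}. For a morphism $(\theta,d)$ we have
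$$f'_s\rho'(g)v'_t=d_t^{-1}f'_s\theta\rho(g)v_t=(d_s/d_t)\,f_s\rho(g)v_t.$$
For the last claim, replace $(f_s,v_s)$ by $(d_sf_s,d_s^{-1}v_s)$.
\end{proof}

\section{Sheaves}\label{sec:sheaves}

\subsection{The sheaf moduli}

We work in the bounded derived category of sheaves of $k$-vector spaces on $X$. From here on, ``sheaf'' and ``local system'' refer to objects in degree $0$, and a general object is a ``complex''. The proofs are the same whether or not stalks and representations are required to be finite dimensional.

Let $Loc(X)$ consist of the complexes with locally constant cohomology. Let $Sh_{\Lambda_L}(X)$ consist of those whose micro-support lies in the union of the zero section and the conormal bundle of $L$. We use two standard facts.

\begin{itemize}
\item[(S1)] \cite[\S8.1 and Proposition 8.4.1]{KS} A complex $\cF$ is in $Sh_{\Lambda_L}(X)$ if and only if its cohomology sheaves $\cH^n\cF$ are locally constant on $U$ and on $L$. In that case $R\Gamma(B;\cF)\cong\cF_x$ for a small ball $B$ centered at $x\in L$.
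\item[(S2)] \cite[Expos\'e IV, \S9.5]{SGA} The category of sheaves on $X$ is equivalent, by restriction, to the category of triples consisting of a sheaf $\cS_U$ on $U$, a sheaf $\cS_L$ on $L$, and a gluing map $\cS_L\to i^{-1}j_*\cS_U$.
\end{itemize}

By (S1) there is a restriction map $T:\cF_x\to\cF_y$ for $y\in B\setminus L$, and $\cF\in Loc(X)$ exactly when $T$ is an isomorphism for all $x\in L$. The cone of $T$ is the microlocal Morse group up to a shift. Indeed, if $L$ is locally the $x_1$-axis, the test function $x_3+x_1^2+x_2^2$ is negative on a convex set that misses $L$. We normalize degrees as in \cite[\S3.4]{Gao3}.

\begin{defn}
Let $\Simp$ consist of the $\cF\in Sh_{\Lambda_L}(X)$ with $\cone(T)\cong k$ at every $x\in L$. Let $\sim$ be the equivalence relation generated by morphisms whose cone is in $Loc(X)$. The set of classes of objects of $\Simp$ is $\tM$.
\end{defn}

\begin{defn}[{\cite[Definitions 3.5 and 3.21]{Gao3}}]\label{defM}
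A sheaf is \emph{reduced} if no nonzero local system $\cL$ on $X$ is a subsheaf or a quotient of it, and no direct summand of it is the kernel of a surjection from such an $\cL$ onto the constant sheaf $k_J$ of a sublink $J$. The subset $\cM\subset\tM$ consists of the classes of the complexes
\begin{equation}\label{split}
\cF_{red}\oplus\cF_{deg}[-1],
\end{equation}
where $L=L_{red}\sqcup L_{deg}$ is a partition into sublinks, $\cF_{red}\in Sh^{s,0}_{\Lambda_{L_{red}}}(X)$ is a reduced sheaf, and $\cF_{deg}$ is a rank one local system on $L_{deg}$, extended by zero.
\end{defn}

\subsection{Cutting along the framing}

Let $A$ be the ribbon of the framing. It is a disjoint union of closed annuli, bounded by $K_s$ and $\ell_s$. Write $A^\circ=A\setminus(L\cup L')$, and let $u:X\setminus A\to X$ be the inclusion. Each point of $X$ has a basis of neighborhoods $B$ such that $B\setminus A$ has contractible components: two for a point of $A^\circ$, and one otherwise. So $u_*$ has no higher direct images on local systems. Since $X\setminus A\subset U$, every $\cF\in Sh_{\Lambda_L}(X)$ therefore satisfies
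\begin{equation}\label{acyclic}
\cH^n(Ru_*u^{-1}\cF)=u_*u^{-1}\cH^n\cF.
\end{equation}
Consider the triangle of cohomology with support in $A$,
\begin{equation}\label{triangle}
R\Gamma_A\cF\to\cF\to Ru_*u^{-1}\cF\xrightarrow{+1},
\end{equation}
and write $\cH^n_A\cF=\cH^n(R\Gamma_A\cF)$.

On $U$, the second arrow is injective on cohomology sheaves. This gives exact sequences
\begin{equation}\label{onU}
0\to\cH^n\cF\to u_*u^{-1}\cH^n\cF\to\cH^{n+1}_A\cF\to0\qquad\text{on }U.
\end{equation}

On $L$, the last two terms of \eqref{triangle} have locally constant cohomology, and the stalk of the arrow between them is $T$. Hence
$$\Phi(\cF):=i^{-1}R\Gamma_A\cF[1]$$
has locally constant cohomology, with stalk $\cone(T)$. So $\cF\in\Simp$ if and only if $\Phi(\cF)$ is a rank one local system. Also, a morphism has its cone in $Loc(X)$ if and only if $\Phi$ takes it to an isomorphism.

\subsection{Ribbon complexes}

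\begin{defn}
A \emph{ribbon complex} is a complex of sheaves $[\cC\xrightarrow{\delta}\cR]$ in degrees $0,1$ such that
\begin{enumerate}
\item $\cC=u_*(\cE|_{X\setminus A})$ for a local system $\cE$ on $U$;
\item $\delta|_U$ is surjective with kernel $\cE$;
\item $i^{-1}\cR$ is a rank one local system.
\end{enumerate}
A \emph{morphism} of ribbon complexes is a chain map that comes from a map $\cE\to\cE'$ in degree $0$ and induces an isomorphism $i^{-1}\cR\to i^{-1}\cR'$.
\end{defn}

\begin{lem}\label{glue}
There is an equivalence $D\mapsto\cF_D$ from the category of framed representations to the category of ribbon complexes.
\end{lem}

\begin{proof}
Let $\cE$ be the local system with monodromy $(V,\rho)$. Define $\cC$ by (1), and let $q:j^{-1}\cC\to\cQ$ be the quotient by $\cE$. Call positive the side of $A$ from which the meridian arrives. A section of $\cC$ has a limit on $A^\circ$ from each side. The sheaf $\cQ$ vanishes off $A^\circ$, and on $A^\circ$ we identify it with $\cE$ by taking the positive limit minus the negative one.

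Let $B$ be a small ball centered on $K_s$. Over $B$, the sections of $\cC$ are those of $\cE$ on $B\setminus A$, and the sections of $j_*\cQ$ are those of $\cE$ on $B\cap A^\circ$. Both sets are contractible. So, using the positive limit for $\cC$, both sheaves restrict on $K_s$ to the local system with fiber $V$ and monodromy $\rho(\ell_s)$. A section on $B\setminus A$ with positive limit $w$ has negative limit $\rho(m_s)w$. Therefore
$$j_*q:\ \cC=j_*j^{-1}\cC\longrightarrow j_*\cQ\qquad\text{restricts on $K_s$ to }\ \id-\rho(m_s).$$

By (S2), to extend $q$ to a ribbon complex is to give a rank one local system $i^{-1}\cR$ and maps
$$i^{-1}\cC\xrightarrow{\ f\ }i^{-1}\cR\xrightarrow{\ v\ }i^{-1}j_*\cQ$$
with composite $i^{-1}j_*q$. Here $f=i^{-1}\delta$, and $v$ is the gluing map of $\cR$. Choose a basis of the fiber of $\cR|_{K_s}$, and let $\lambda_s$ be its monodromy. The condition on the composite is then the first identity of \eqref{framed}. The other two say that $f$ and $v$ are maps of local systems.

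By (S2) again, a morphism of ribbon complexes is a map $\theta:\cE\to\cE'$ together with isomorphisms $d_s:\cR|_{K_s}\to\cR'|_{K_s}$ that commute with $f$ and $v$. This is a morphism of framed representations.
\end{proof}

For $\cF\in Sh_{\Lambda_L}(X)$, the connecting map of \eqref{triangle} defines a two-term complex, functorial in $\cF$:
$$P(\cF):=[\,u_*u^{-1}\cH^0\cF\longrightarrow\cH^1_A\cF\,].$$

\begin{prop}\label{ribbon}
\leavevmode
\begin{enumerate}
\item If $\cF\in\Simp$, then $P(\cF)$ is a ribbon complex. A morphism in $\Simp$ with cone in $Loc(X)$ induces a morphism of ribbon complexes.
\item A ribbon complex $\cF$ lies in $\Simp$, and $P(\cF)\cong\cF$ as ribbon complexes. A morphism of ribbon complexes has its cone in $Loc(X)$.
\item Every class in $\tM$ contains a ribbon complex.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $\cE=j^{-1}\cH^0\cF$. Both claims follow from \eqref{onU} with $n=0$ and from $i^{-1}\cH^1_A\cF=\Phi(\cF)$.

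(2) On $U$, the complex $\cF=[\cC\to\cR]$ is a resolution of $\cE$. On $L$, it is a complex of local systems. So $\cF\in Sh_{\Lambda_L}(X)$ by (S1). The sheaf $\cR$ is supported on $A$, and $\cC=Ru_*u^{-1}\cC$. Hence \eqref{triangle} is naturally the triangle $\cR[-1]\to\cF\to\cC\to\cR$, whose last arrow is $\delta$ up to sign. Thus $P(\cF)\cong\cF$ and $\Phi(\cF)=i^{-1}\cR$, and all three claims follow.

(3) Let $\cF\in\Simp$. Since $\cone(T)\cong k$, the map $H^n(T)$ is bijective for $n\ne0,1$ and surjective for $n=1$. So $\tau_{<0}\cF$ and $\tau_{>1}\cF$ are in $Loc(X)$, and we may assume that $\cF$ has cohomology only in degrees $0$ and $1$. A meridian fixes the image of $H^1(T)$, so meridians act trivially on $j^{-1}\cH^1\cF$. Hence $\cL=j_*j^{-1}\cH^1\cF$ is a local system on $X$. Complete the composite $\cF\to\cH^1\cF[-1]\to\cL[-1]$ to a triangle
$$\cF'\to\cF\to\cL[-1]\xrightarrow{+1}.$$
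Then $\cF'\sim\cF$, and $j^{-1}\cF'$ is concentrated in degree $0$.

By \eqref{acyclic}, $Ru_*u^{-1}\cF'$ is a sheaf. So is $R\Gamma_A\cF'[1]$: on $U$ this follows from \eqref{onU}, and on $L$ it is the local system $\Phi(\cF')$. The triangle \eqref{triangle} now gives $\cF'\cong P(\cF')$ in the derived category.
\end{proof}

\section{Correspondence}\label{sec:corr}

\subsection{From sheaves to augmentations}

Let $\cF\in\Simp$. Choose a framed representation $D$ with $P(\cF)\cong\cF_D$, and let $\ep_\cF\in\Aug$ be the class of $\ep_D$. By Proposition \ref{ribbon}(1) and Lemmas \ref{glue} and \ref{coeff}, this defines a map
\begin{equation}\label{themap}
\tM\to\Aug,\qquad \cF\mapsto\ep_\cF.
\end{equation}

\begin{lem}\label{agree}
Let $\cF$ have the form \eqref{split}. For $K_s\subset L_{red}$, the form $f_s$ is the projection $V\to\coker T\cong k$. For $K_s\subset L_{deg}$, we have $f_s=0$ and $v_s=0$, and $\lambda_s$ is the monodromy of $\cF_{deg}$. Consequently \eqref{themap} restricts on $\cM$ to Gao's map.
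\end{lem}

\begin{proof}
We have $P(\cF)=P(\cF_{red})\oplus[0\to\cF_{deg}]$. At a point of $L$, the first summand has stalk $[V\to\coker T]$, where $T$ is the restriction map of $\cF_{red}$. This cokernel vanishes on $L_{deg}$. The second summand has zero differential and zero gluing map. This proves the first two claims.

On $L_{red}$, Gao chooses forms $f_s$ with kernel $\mathrm{im}\,T$ and vectors $w_s$ with $f_s(w_s)=1$. He sets \cite[Definition 4.2]{Gao3}
$$\ep_{st}(g)=f_s\rho(g)(\id-\rho(m_t))w_t,\qquad\lambda_s=f_s\rho(\ell_s)w_s.$$
On $L_{deg}$, he takes $\lambda_s$ to be the monodromy and sends every cord with an end on $K_s$ to zero. Since $(\id-\rho(m_t))w_t=v_t$, these are the values of $\ep_D$. The $\mu_s$ are then determined by \eqref{norm}.
\end{proof}

\subsection{From augmentations to sheaves}

Let $\ep$ be an augmentation. Let $V_\ep$ be the space of $r$-tuples $\phi=(\phi_1,\dots,\phi_r)$ of functions $\pi\to k$ that satisfy, for all $s,a$ and all $g,h\in\pi$,
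\begin{equation}\label{system}
\phi_s(\ell_sg)=\lambda_s\phi_s(g),\qquad \phi_s(gh)-\phi_s(gm_ah)=\ep_{sa}(g)\,\phi_a(h).
\end{equation}
These equations are preserved by right translation, so $(\rho(h)\phi)_s(g)=\phi_s(gh)$ defines a representation of $\pi$ on $V_\ep$. Set
$$f_s(\phi)=\phi_s(1),\qquad v_t=(\ep_{1t},\dots,\ep_{rt}).$$
The tuple $v_t$ lies in $V_\ep$ by \eqref{long} and \eqref{skein}.

\begin{prop}\label{universal}
These data and the $\lambda_s$ form a framed representation $D_\ep$ with augmentation $\ep$. Every framed representation $D$ with $\ep_D=\ep$ has a morphism to $D_\ep$. Moreover, $\dim V_\ep\le n$, where $n$ is the number of arcs in a diagram of $L$.
\end{prop}

\begin{proof}
The second equation of \eqref{system} at $h=1$ reads $\phi-\rho(m_a)\phi=f_a(\phi)v_a$. The first at $g=1$ reads $f_s\rho(\ell_s)=\lambda_sf_s$. The second relation in \eqref{long} reads $\rho(\ell_t)v_t=\lambda_tv_t$. So \eqref{framed} holds. By definition $f_s(\rho(g)v_t)=\ep_{st}(g)$, and $1-f_s(v_s)=\mu_s$ by \eqref{norm}.

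Let $D=(V,\rho',f'_s,v'_s,\lambda_s)$ have augmentation $\ep$. For $w\in V$ put
$$\theta(w)_s(g)=f'_s(\rho'(g)w).$$
By \eqref{framed} and \eqref{matrixcoeff}, the tuple $\theta(w)$ solves \eqref{system}. The map $\theta:V\to V_\ep$ is equivariant, and $f_s\theta=f'_s$ and $\theta v'_t=v_t$. So it is a morphism with all $d_s=1$.

The Wirtinger generators of $\pi$ have the form $g_b^{-1}m_{s_b}g_b$ for $1\le b\le n$, and every $s$ occurs among the $s_b$. Suppose that the $n$ numbers $\phi_{s_b}(g_b)=f_{s_b}(\rho(g_b)\phi)$ vanish. By \eqref{framed}, every generator fixes $\phi$. Then each $\phi_s$ is constant, and hence zero.
\end{proof}

We define $\cF_\ep:=\cF_{D_\ep}$.

\subsection{Proof of the correspondence}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{agree}, it remains to show that \eqref{themap} is bijective. Proposition \ref{ribbon}(2) shows that it sends $\cF_D$ to the class of $\ep_D$. In particular it sends $\cF_\ep$ to the class of $\ep$, so it is surjective.

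Now take any class in $\tM$ that maps to the class of $\ep$. By Proposition \ref{ribbon}(3) it contains some $\cF_D$, and by Lemma \ref{coeff} we may assume $\ep_D=\ep$. Proposition \ref{universal} gives a morphism $D\to D_\ep$. Then $\cF_D\sim\cF_\ep$ by Proposition \ref{ribbon}(2), so the map is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(1) A solution with $\phi_s\ne0$ has a translate with $\phi_s(1)\ne0$. So the stated condition says that $D_\ep$ satisfies
\begin{equation}\label{star}
f_s\ne0\ \text{ or }\ v_s=0,\qquad\text{for each }s.
\end{equation}
If a complex \eqref{split} maps to the class of $\ep$, its framed representation satisfies \eqref{star} by Lemma \ref{agree}. Each alternative in \eqref{star} passes from the source of a morphism to its target. So $D_\ep$ satisfies \eqref{star}, by Proposition \ref{universal}.

Conversely, assume \eqref{star} for $D_\ep$, and write $\cF_\ep=[\cC\xrightarrow{\delta}\cR]$. The gluing map of $\cR$ vanishes on the components where $f_s=0$. So $\cR=\delta(\cC)\oplus\cG$ with $\cG$ supported on those components, and $\cF_\ep\cong\ker\delta\oplus\cG[-1]$. Among all representatives $\cS\oplus\cG[-1]$ of this class, with $\cS,\cG$ sheaves and $\cG$ supported on $L$, choose one for which $\cS|_U$ has least rank. This rank is finite by Proposition \ref{universal}. Since $\Phi(\cS)\oplus i^{-1}\cG$ has rank one, the representative has the form \eqref{split} provided that $\cS$ is reduced.

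If a nonzero local system were a subsheaf or a quotient of $\cS$, we could replace $\cS$ by the cokernel or the kernel. Suppose instead that $\cS=\cS'\oplus\cS''$, with an exact sequence $0\to\cS'\to\cL\to k_J\to0$ as in Definition \ref{defM}. The morphism $k_J[-1]\to\cS'$ has cone $\cL$, so we could pass to $\cS''\oplus(\cG\oplus k_J)[-1]$. Each of these moves lowers the rank, so $\cS$ is reduced.

Finally, if $\ep_{st}\neq0$ for some $t$, then $\phi=v_t$ has $\phi_s\ne0$. This gives both sufficient conditions.

(2) Say that $\lk(K_1,K_2)\ne0$ in $k$. Let $\ep_{21}$ be the constant function $1$, let all other $\ep_{st}$ be zero, and let all $\lambda_s=\mu_s=1$. Both sides of \eqref{skein} vanish, so this is an augmentation, and $v_1\ne0$.

Let $\phi$ solve \eqref{system}. Inserting a meridian into a word does not change $\phi_1$. The conjugates of the meridians generate $\pi$, so $\phi_1$ is a constant $c$. Inserting $m_1$ lowers $\phi_2$ by $c$, and inserting any other $m_a$ leaves it unchanged. Hence $\phi_2(g)=\phi_2(1)-c\,\lk(g,K_1)$. The equation $\phi_2(\ell_2)=\phi_2(1)$ forces $c=0$. By (1), $\ep$ is not in the image.

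(3) By Proposition \ref{universal}, every augmentation comes from a framed representation of dimension at most $n$. Since $\pi$ has $n$ generators, such a representation is given by a bounded number of scalars. So $\Aug$ is finite if $k$ is, and $|\Aug|\le|k|$ otherwise. On the other hand, the augmentations with all $\ep_{st}=0$, all $\mu_s=1$ and arbitrary $\lambda_s$ lie in the image by (1). They give $|k^*|^r$ distinct classes, so $|\cM|=|\Aug|=|k|$ when $k$ is infinite.
\end{proof}

\subsection{An example}\label{sec:example}

Let $L$ be the Hopf link, oriented and framed so that $\ell_1=m_2$ and $\ell_2=m_1$. Then $\pi\cong\bbZ^2$ is generated by $m_s$ and $\ell_s$, for either value of $s$.

\smallskip
\noindent\emph{A count over $\bbF_2$.} This count does not use Theorem \ref{main} or Theorem \ref{second}. All $\lambda_s$ and $\mu_s$ equal $1$, and all dilations are trivial. By \eqref{mer} and \eqref{long} each $\ep_{st}$ is constant, and $\ep_{11}=\ep_{22}=0$ by \eqref{norm}. The skein relation reduces to $\ep_{12}\ep_{21}=0$. So $|\Aug|=3$.

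Now take a complex \eqref{split}, and let $V$ be the stalk of $\cF_{red}$ on $U$. Its stalk on $K_s\subset L_{red}$ is a hyperplane $W_s\subset V$ that is fixed pointwise by $m_s$ and preserved by $\ell_s$. So $W_s$ is a subrepresentation, and $\pi$ acts trivially on $V/W_s\cong\bbF_2$. The kernel of $V\to\bigoplus_{K_s\subset L_{red}}V/W_s$ is fixed by both meridians and defines a constant subsheaf of $\cF_{red}$. It is zero because $\cF_{red}$ is reduced. Thus $\pi$ acts trivially on $V$, and there is an exact sequence
$$0\to\cF_{red}\to V_X\to k_{L_{red}}\to0.$$
Hence $\cF_{red}\sim k_{L_{red}}[-1]$. Over $\bbF_2$ we also have $\cF_{deg}=k_{L_{deg}}$. So the complex is equivalent to $k_L[-1]$, and $|\cM|=1$.

\smallskip
\noindent\emph{The sporadic sheaves.} Over any field, and for any $\alpha\in k^*$, there is a framed representation $D$ on $V=k$ with
$$\rho(m_1)=1,\quad\rho(m_2)=\alpha,\qquad (f_1,v_1,\lambda_1)=(0,1,\alpha),\qquad(f_2,v_2,\lambda_2)=(1,1-\alpha,1).$$
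Its augmentation has $\ep_{21}(1)=1$. In every framed representation with this augmentation we have $v_1\ne0$ and
$$f_2=f_2\rho(\ell_2)=f_2\rho(m_1)=f_2-\ep_{21}(1)f_1,$$
so that $f_1=0$. Thus \eqref{star} fails, and the class of $\cF_D$ is not in $\cM$. Its $\cH^0$ is a rank one local system on $X\setminus K_2$, extended by zero, and its $\cH^1$ is the rank one local system on $K_1$ with monodromy $\alpha$. For $\alpha\ne1$ it is the non-split extension given as an example of a sporadic sheaf in \cite[\S3.4]{Gao3}.

This example also locates the gap in the original proof. The construction in \cite[\S4.2.3]{Gao3} tries to make $f_1$ nonzero by adjoining a vector $R_0$, with $m_1R_0=R_0+v_1$, $m_2R_0=R_0$ and $W_2=kR_0$. If $\alpha\ne1$, these two operators do not commute, so they do not define a representation of $\pi$. If $\alpha=1$, the line $W_2$ is not preserved by $\ell_2=m_1$. In neither case do the data define a sheaf.

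\end{document}
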